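\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dH}{\dim_{\mathcal H}}
\newcommand{\dF}{\dim_{\mathcal F}}
\newcommand{\cont}{\mathcal H^{\theta}_{\infty}}
\newcommand{\supp}{\operatorname{supp}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{The dimension threshold $2/3$ for polynomial Roth configurations on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a polynomial with a zero of order two at the origin. We ask how large a set $E\subset\R$ must be in order to contain points $x,\ x+t_1,\dots,x+t_m,\ x+P(t_1)+\dots+P(t_m)$. For $m=1$ this is the polynomial Roth pattern. We prove that the critical Hausdorff dimension is at least $2/3$ for every $m$ and tends to $2/3$ as $m\to\infty$. The critical Fourier dimension behaves in the same way. For the equation $u=t_1^2+t_2^2+t_3^2+t_4^2$, with all unknowns in $E-E$, we prove that the critical dimension is exactly $2/3$.
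\end{abstract}

\section{\bf Statement of results}

Throughout, $P$ is a nonzero real polynomial with $P(0)=P'(0)=0$. By a \emph{$(P,m)$-pattern} we mean $m+2$ distinct points
\begin{equation}\label{pattern}
x,\quad x+t_1,\ \dots,\ x+t_m,\quad x+P(t_1)+\dots+P(t_m),\qquad t_1,\dots,t_m>0 .
\end{equation}
We write $\dH$ and $\dF$ for Hausdorff and Fourier dimension. Our main result consists of the following two theorems.

\begin{thm}\label{upper}
For every $\alpha>2/3$ there is $m_0$, depending only on $P$ and $\alpha$, such that every Borel set $E\subset\R$ with $\dH E\ge\alpha$ contains a $(P,m)$-pattern for every $m\ge m_0$.
\end{thm}

\begin{thm}\label{lower}
Suppose that $P''(0)\ne0$. For every $m\ge1$ and every $\alpha<2/3$ there is a compact set $E\subset \R$ with $\dF E\ge\alpha$ that contains no $(P,m)$-pattern. In fact,
\begin{equation}\label{avoid}
P(t_1)+\dots+P(t_m)\notin E-E\quad\text{whenever } t_1,\dots,t_m\in E-E \text{ are not all zero.}
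\end{equation}
\end{thm}

Let $\tau_m^{\mathcal H}$ and $\tau_m^{\mathcal F}$ be the suprema of $\dH E$ and $\dF E$ over compact sets $E$ without $(P,m)$-patterns. Since $\dF\le\dH$, the two theorems show that if $P''(0)\neq 0$, then
\[
\frac23\le\tau_m^{\mathcal F}\le\tau_m^{\mathcal H}\quad\text{for all } m\ge 1,
\qquad
\lim_{m\to\infty}\tau_m^{\mathcal F}=\lim_{m\to\infty}\tau_m^{\mathcal H}=\frac23 .
\]
So additional variables never push the threshold below $2/3$, and in the limit Fourier decay brings no advantage over Hausdorff dimension. Taking $m=1$ gives sets of Fourier dimension arbitrarily close to $2/3$ with no triple $x,\,x+t,\,x+t^2$, $t\neq0$.

If the differences need not share a base point, we obtain the exact threshold for one fixed equation.

\begin{thm}\label{four}
Let $E\subset\R$ be a Borel set with $\dH E>2/3$. Then there are $t_1,t_2,t_3,t_4\in E-E$, not all zero, such that
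\[
t_1^2+t_2^2+t_3^2+t_4^2\in E-E .
\]
The number $2/3$ cannot be lowered, even if $\dH$ is replaced by $\dF$.
\end{thm}

The value $2/3$ is tied to the fact that the terms $P(t_i)$ have the same sign. When they can cancel, the threshold drops.

\begin{thm}\label{signs}
For every $\alpha>1/2$ there is $m_0$, depending only on $P$ and $\alpha$, such that for all $m,m'\ge m_0$, every Borel set $E\subset \R$ with $\dH E\ge\alpha$ contains distinct points
\[
x,\quad x+t_i\ (i\le m),\quad x+u_j\ (j\le m'),\quad x+\sum_{i\le m}P(t_i)-\sum_{j\le m'}P(u_j).
\]
\end{thm}

For $P(t)=t^2$ this is again sharp. Indeed, M\'ath\'e \cite{Mat17} proved that, given countably many nonzero polynomials of degree at most two with rational coefficients, there is a compact subset of $\R$ of Hausdorff dimension $1/2$ on which none of them vanishes at distinct points.

\medskip

We now describe earlier work. \L aba and Pramanik \cite{LP09} found three-term arithmetic progressions in sets carrying a measure with a ball condition of exponent close to one and suitable Fourier decay. Henriot, \L aba and Pramanik \cite{HLP16} treated polynomial configurations with several parameters in higher dimensions. Fraser, Guo and Pramanik \cite{FGP22} reached the line. They obtained $x,\,x+t,\,x+P(t)$ under the hypotheses of \cite{LP09}, for every nonlinear polynomial without constant term, and their paper is our starting point.

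Later work has weakened these hypotheses. Krause \cite{Kra19} and Krause and de Orellana \cite{KO25} replace Fourier decay by a lower bound on Hausdorff content. Kuca, Orponen and Sahlsten \cite{KOS23} and Bruce and Pramanik \cite{BP23} find curved two-point patterns in $\R^d$, $d\ge 2$, from Hausdorff dimension alone. Zhu \cite{Zhu} and Choudhary, Liang and Shen \cite{CLS26} adapt this approach to curved three-point patterns on the line; in \cite{CLS26} the curve is rescaled in a way that depends on the set. These theorems require the dimension to be close to that of the ambient space, and they do not locate a threshold. In the other direction, the largest sets without $x,\,x+t,\,x+t^2$ that we know of in the literature are those of M\'ath\'e, of dimension $1/2$.

Our results have the following limits. Theorem \ref{upper} needs many variables. For $m=1$ we prove only the lower bound $2/3$, and we do not know whether $\tau_m^{\mathcal H}=2/3$ for any fixed $m$. We prove sharpness only when $P''(0)\ne0$, and polynomials with a linear term are not treated.

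\medskip

We turn to the proofs. Let $d\ge2$ be the order of vanishing of $P$ at $0$, and let $\varsigma\in\{\pm1\}$ be the sign of the coefficient of $t^d$. Write $\cont(F)=\inf\sum_i|I_i|^\theta$, the infimum being over covers of $F$ by intervals. The analytic input is a form of Waring's problem at a single scale.

\begin{prop}\label{waring}
Let $1/2<\theta<1$ and $\delta>0$. There are $\rho_0,R_0>0$, depending only on $P,\theta,\delta$, and for each $R_1>R_0$ there is $m_0=m_0(P,\theta,\delta,R_1)$, with the following property. Let $F$ be a compact subset of an interval of length $\rho\le\rho_0$, with $\cont(F)\ge\delta\rho^\theta$. Then $F$ has a non-isolated point $x$ such that, for every $m\ge m_0$, every $v\in[R_0,R_1]$ and every finite set $X\subset\R$, there are distinct numbers $t_1,\dots,t_m\in(0,\infty)\setminus X$ with
\[
x+t_i\in F\quad(1\le i\le m),\qquad P(t_1)+\dots+P(t_m)=\varsigma\rho^dv .
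\]
\end{prop}

Here is how this leads to $2/3$. Call a scale $\rho$ rich if $E$ looks more than $\frac12$-dimensional from that scale downwards. If $E$ has no pattern, Proposition \ref{waring} forbids $E$ to branch at scale $\rho^d$ whenever $\rho$ is rich. Suppose that a proportion $g$ of the scales is rich. Then the dimension of $E$ is at most $g+\frac12(1-g)$, because of the scales that are not rich. It is also at most $1-g$, because of the scales with no branching. The smaller of these two numbers is at most $2/3$, with equality at $g=1/3$. The proof of Theorem \ref{lower} realises the case of equality, using three kinds of scales that are permuted cyclically by $\rho\mapsto\rho^2$.

Several ingredients come from elsewhere. The proof of Lemma \ref{decay} is the $TT^*$ argument used for the Schr\"odinger maximal function by Carleson \cite{Car80}, and with fractal measures in \cite{BBCR11}. Working at a scale where the Hausdorff content is large follows \cite{KOS23}. Lemma \ref{arith} rests on Pohoata's observation \cite{Poh26} that trace-zero elements of a totally real field have no nonzero square differences. Producing Fourier decay by random translations follows \cite{LP09,Shm17,SS18}. Theorem \ref{four} uses a positive definite kernel, as in the work of Kamae and Mend\`es France \cite{KM78} on van der Corput sets.

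\medskip

{\bf Organisation of paper.} Section \ref{s:decay} contains a Fourier decay estimate, from which Proposition \ref{waring} is deduced in Section \ref{s:waring}. Theorems \ref{upper} and \ref{signs} are proved in Section \ref{s:upper}, Theorem \ref{lower} in Section \ref{s:lower}, and Theorem \ref{four} in Section \ref{s:four}.

\medskip

{\bf Notation.} We write $A\lesssim B$ for $A\le CB$, and $A\simeq B$ if also $B\lesssim A$. The constant $C$ may depend on the parameters fixed in the section at hand, but not on scales or frequencies. We set $\widehat\mu(\xi)=\int e^{-ix\cdot\xi}d\mu(x)$ and $I_s(\mu)=\iint|x-y|^{-s}d\mu(x)d\mu(y)$. On the line, $I_s(\mu)=c_s\int|\widehat\mu(\xi)|^2|\xi|^{s-1}d\xi$ for $0<s<1$. The number $\dF E$ is the supremum of all $\beta\le 1$ such that $E$ supports a probability measure with $|\widehat\mu(\xi)|\lesssim(1+|\xi|)^{-\beta/2}$. We use Frostman's lemma, and the fact that a Borel set has compact subsets of nearly the same Hausdorff dimension; see \cite[Chapter 8]{Mat95}.

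\section{\bf Fourier decay from a typical base point}\label{s:decay}

Put $P_\rho(t)=\varsigma\rho^{-d}P(\rho t)$. As $\rho\to0$, this converges to a positive multiple of $t^d$, together with all its derivatives, uniformly on compact sets.

\begin{lem}\label{decay}
Let $1/2<\theta<1$, $A\ge1$ and $0<c_1<1$, and put $\kappa=(2\theta-1)/16$. There are $\rho_0,C>0$, depending only on $P,\theta,A,c_1$, such that the following holds for $\rho\le\rho_0$. Let $\nu_1$ and $\nu_2$ be probability measures on $[0,p]$ and $[p+c_1,1]$ respectively, with $\nu_i(I)\le A|I|^\theta$ for all intervals $I$. Then the set of $x$ such that
\begin{equation}\label{e:decay}
\Big|\int e^{i\eta P_\rho(z-x)}\,d\nu_2(z)\Big|\le C(1+|\eta|)^{-\kappa}\quad\text{for all }\eta\in\R
\end{equation}
has $\nu_1$-measure at least $1/2$.
\end{lem}

\begin{proof}
It suffices to prove that, for $\Lambda\ge1$,
\begin{equation}\label{e:max}
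\int\sup_{\Lambda\le\eta\le2\Lambda}\Big|\int e^{i\eta P_\rho(z-x)}\,d\nu_2(z)\Big|\,d\nu_1(x)\lesssim\Lambda^{-2\kappa}.
\end{equation}
Indeed, we may then multiply by $\Lambda^\kappa$, sum over dyadic $\Lambda$ and apply Markov's inequality. Negative $\eta$ follow by conjugation.

Let $\chi$ be a smooth cutoff, equal to $1$ on $[p+c_1,1]$ and supported in $[p+c_1/2,2]$, with derivatives bounded in terms of $c_1$. After linearising the supremum, we need to bound $|\int G\,d\nu_2|$, where
\[
G(z)=\chi(z)\int w(x)e^{i\eta(x)P_\rho(z-x)}\,d\nu_1(x),
\]
and $w,\eta$ are measurable functions with $|w|\le1$ and $\Lambda\le\eta\le2\Lambda$. In this integral $z-x$ lies in $J=[c_1/2,2]$.

For small $\rho_0$, the functions $P_\rho'$, $P_\rho''$ and $(P_\rho'/P_\rho'')'$ are all comparable to $1$ on $J$. Hence $(u,t)\mapsto(uP_\rho'(t),uP_\rho''(t))$ is bi-Lipschitz on $[1,2]\times J$: the ratio of the coordinates determines $t$, and then either coordinate determines $u$. Fix $x,x'\in[0,p]$ and $\eta,\eta'\in[\Lambda,2\Lambda]$, and set
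\[
\phi(z)=\eta P_\rho(z-x)-\eta'P_\rho(z-x'),\qquad\Theta=|\eta-\eta'|+\Lambda|x-x'| .
\]
On $[p+c_1/2,2]$ we then have $|\phi'|+|\phi''|\simeq\Theta$ and $|\phi'''|\lesssim\Theta$. This interval therefore splits into $O(1)$ intervals, on each of which either $|\phi'|\gtrsim\Theta$ or $|\phi''|\gtrsim\Theta$. We integrate by parts in the first case and use van der Corput's lemma \cite[Chapter VIII]{Ste93} in the second. For every $\psi$ supported in $\supp\chi$, this gives
\[
\Big|\int e^{i\phi}\psi\Big|\lesssim\|\psi\|_{C^1}\min(1,\Theta^{-1/2})\le\|\psi\|_{C^1}(\Lambda|x-x'|)^{-1/2}.
\]
Since $\theta>1/2$, we have $I_{1/2}(\nu_1)\lesssim1$. Expanding the squares, we obtain
\[
\|G\|_2^2\lesssim\Lambda^{-1/2},\qquad\|G'\|_2^2\lesssim\Lambda^{3/2}.
\]
Thus $\|G\|_{H^s}\lesssim\Lambda^{s-1/4}$ for $0\le s\le1$. Take $s=1/4-2\kappa$. Then $1-2s<\theta$, so $\|\nu_2\|_{H^{-s}}^2\lesssim I_{1-2s}(\nu_2)\lesssim1$. Therefore
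\[
\Big|\int G\,d\nu_2\Big|\lesssim\|G\|_{H^s}\|\nu_2\|_{H^{-s}}\lesssim\Lambda^{-2\kappa},
\]
which is \eqref{e:max}.
\end{proof}

\section{\bf Sums that fill an interval: Proof of Proposition \ref{waring}}\label{s:waring}

Constants in this section depend only on $P,\theta,\delta$. After rescaling, we have $F\subset[0,1]$ and $\cont(F)\ge\delta$, and the equation to be solved is $\sum_iP_\rho(t_i)=v$. We take $\rho_0$ so small that $P_\rho>0$ on $(0,1]$.

By Frostman's lemma, $F$ supports a probability measure $\nu$ with $\nu(I)\lesssim|I|^\theta$. Choose $p<p'$ with $\nu([0,p])=\nu([p',1])=1/3$. Then $\nu([p,p'])=1/3$, so $p'-p\gtrsim1$. Apply Lemma \ref{decay} to the normalised restrictions $\nu_1$ and $\nu_2$ of $\nu$ to $[0,p]$ and $[p',1]$. Only countably many points of $F$ are isolated from the right, and $\nu_1$ has no atoms. So there is a point $x\in F\cap[0,p]$ that satisfies \eqref{e:decay} and is a limit of points of $F$ from the right.

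Let $\sigma$ be the image of $\nu_2$ under $z\mapsto P_\rho(z-x)$. Each point of $\supp\sigma$ has the form $P_\rho(t)$ with $t>0$ and $x+t\in F$. Fix an integer $n$ with $(n-2)\kappa>2$. By \eqref{e:decay}, $\sigma^{*(n-2)}$ has a density bounded by $O(1)$, and $\sigma^{*n}$ has a density $g$ with Lipschitz constant $O(1)$. The function $g$ has integral $1$ and is supported in $[0,W]$ for a constant $W$. Consequently there is a constant $c_2>0$ such that
\[
g\ge\frac1{2W}\quad\text{on some interval }J_0=[w,w+c_2]\subset[0,W].
\]

\begin{lem}\label{distinct}
For every finite set $Y$, each point of $J_0$ is a sum of $n$ distinct elements of $\supp\sigma\setminus Y$.
\end{lem}

\begin{proof}
Let $K_\epsilon$ be the compact set of points of $(\supp\sigma)^n$ whose coordinates are at distance at least $\epsilon$ from one another and from $Y$. Its complement in $(\supp\sigma)^n$ is a union of at most $n^2$ sets, each defined by a condition on at most two coordinates. Since \eqref{e:decay} implies that $\sigma$ has no atoms, each of these sets has $\sigma^{\otimes n}$-measure $o(1)$ as $\epsilon\to0$.

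Restrict $\sigma^{\otimes n}$ to one of these sets and push it forward under addition. The result is the convolution of $\sigma^{*(n-2)}$ with a measure of mass $o(1)$, so its density is uniformly $o(1)$. For small $\epsilon$, the push-forward of $\sigma^{\otimes n}|_{K_\epsilon}$ therefore has density at least $1/(4W)$ almost everywhere on $J_0$. The image of $K_\epsilon$ is compact, and so it contains $J_0$.
\end{proof}

Applying Lemma \ref{distinct} $k$ times, enlarging $Y$ each time, we see that each point of $[kw,k(w+c_2)]$ is a sum of $kn$ distinct elements of $\supp\sigma\setminus Y$. For $k\ge k_0:=\lceil W/c_2\rceil$, consecutive intervals of this form intersect. Put $R_0=k_0W+1$. Given $R_1>R_0$, put $k_1=\max(k_0,\lceil R_1/c_2\rceil)$ and $m_0=nk_1$. The intervals with $k_0\le k\le k_1$ then cover $[R_0-1,R_1]$.

Now let $m\ge m_0$, $v\in[R_0,R_1]$ and $X$ be given. There are $\epsilon>0$ and $k\le k_1$ with $[v-\epsilon,v]\subset[kw,k(w+c_2)]$. Because $x$ is a limit of points of $F$ from the right, we can choose $m-kn$ distinct positive numbers $t_i\notin X$ with $x+t_i\in F$, so small that their values $P_\rho(t_i)$ add up to some $v'\in[0,\epsilon]$. Let $Y$ consist of these values and of $P_\rho(X)$. Writing $v-v'$ as a sum of $kn$ distinct elements of $\supp\sigma\setminus Y$ supplies the remaining $t_i$. This proves Proposition \ref{waring}.

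\section{\bf Existence of polynomial patterns: Proof of Theorems \ref{upper} and \ref{signs}}\label{s:upper}

\begin{proof}[Proof of Theorem \ref{upper}]
Choose $\theta\in(1/2,1)$ and an integer $b\ge2$ such that
\begin{equation}\label{e:alpha}
\alpha':=\frac{1+2\theta}3+\frac{\log4}{\log b}<\alpha .
\end{equation}
Let $\rho_0,R_0$ be given by Proposition \ref{waring} with $\delta=1/(2b)$. Fix a positive integer $a$ with $b^{a-d}\ge R_0$, and let $m_0$ correspond to $R_1=b^a$. Fix also $k_0\ge a$ with $b^{-k_0}\le\rho_0$. It suffices to prove that if $m\ge m_0$ and a compact set $E\subset[0,1)$ has no $(P,m)$-pattern, then $\dH E\le\alpha'$.

By an interval of generation $k$ we mean an interval $[jb^{-k},(j+1)b^{-k})$ with $j\in\Z$. For $k\ge k_0$ define the compact set
\[
E_k=\big\{x\in E:\ \varsigma(y-x)\in[b^{a-d(k+1)},b^{a-dk}]\text{ for some }y\in E\big\}.
\]
We first record one covering property of $E_k$ and one of $E\setminus E_k$.

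Let $Q$ have generation $k$. We claim that $\cont(E_k\cap\overline Q)<\delta|Q|^\theta$. Otherwise, let $x$ be the point given by Proposition \ref{waring} for $F=E_k\cap\overline Q$ and $\rho=b^{-k}$, and let $y$ be as in the definition of $E_k$. Taking $v=\varsigma b^{dk}(y-x)$ and $X=\{y-x\}$ produces a $(P,m)$-pattern, a contradiction.

Every interval $I$ can be covered by two $b$-adic intervals of length less than $b|I|$. Hence $E_k\cap Q$ is covered by a disjoint family $\mathcal C(Q)$ of $b$-adic intervals with $\sum_{Q'\in\mathcal C(Q)}|Q'|^\theta<|Q|^\theta$. We may assume that they meet $Q$, and they are then proper subintervals of $Q$. In particular:
\begin{itemize}
\item[(a)] for each $r\ge1$, the family $\mathcal C(Q)$ has at most $b^{\theta r}$ members of generation $k+r$.
\end{itemize}
Next, the distance between two points of $E\setminus E_k$ never lies in $[b^{a-d(k+1)},b^{a-dk}]$, since otherwise one of them would belong to $E_k$. Therefore:
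\begin{itemize}
\item[(b)] inside each interval of generation $dk-a$, the set $E\setminus E_k$ meets at most two intervals of generation $d(k+1)-a$.
\end{itemize}

To each $x\in E$ we attach an increasing sequence of integers, its \emph{itinerary}, which starts at $k_0$. Suppose that it has reached $k$, and let $Q$ be the interval of generation $k$ containing $x$. If $x\notin E_k$, the itinerary moves to $k+1$; we call this a \emph{step}. If $x\in E_k$, it moves to the generation of the member of $\mathcal C(Q)$ containing $x$; we call this a \emph{jump}.

For $S>k_0$, consider the points whose itinerary visits $S$. Let $U_S$ be the set of those that make at most $S/3$ steps before reaching $S$, and let $V_S$ be the set of the others. Every point of $E$ lies in $U_S\cup V_S$ for infinitely many $S$.

We cover $U_S$ using (a). There are at most $3^S$ possible itineraries up to $S$, counting the distinction between steps and jumps. Fix one, with $g\le S/3$ steps. A step multiplies the number of possible intervals by at most $b$, and a jump of length $r$ multiplies it by at most $b^{\theta r}$. The points with this itinerary thus lie in at most $b^{k_0}b^{g+\theta(S-g)}$ intervals of generation $S$. It follows that
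\begin{equation}\label{e:U}
U_S\text{ is covered by at most }b^{k_0}3^Sb^{(1+2\theta)S/3}\text{ intervals of length }b^{-S}.
\end{equation}

We cover $V_S$ using (b). There are at most $2^S$ choices for the set $G\subset\{k_0,\dots,S-1\}$ of integers at which a step begins. Fix $G$, with $\#G>S/3$. The corresponding points lie in $\bigcap_{k\in G}(E\setminus E_k)$. In passing from generation $dk-a$ to generation $d(k+1)-a$, the number of intervals meeting this set is multiplied by at most $2$ if $k\in G$, and by at most $b^d$ otherwise. It follows that
\begin{equation}\label{e:V}
V_S\text{ is covered by at most }b^{dk_0}4^Sb^{2dS/3}\text{ intervals of length }b^{a-dS}.
\end{equation}

Let $s>\alpha'$. By \eqref{e:alpha}, the sum of $|I|^s$ over all intervals $I$ in \eqref{e:U} and \eqref{e:V}, and over all $S$, converges. Every tail of this family of intervals covers $E$, so $\dH E\le s$. This proves the theorem.
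\end{proof}

\begin{proof}[Proof of Theorem \ref{signs}]
Fix $\theta\in(1/2,\min(\alpha,1))$, and take $\rho_0,R_0,m_0$ from Proposition \ref{waring} with $\delta=1/2$ and $R_1=R_0+2$. We may assume that $E$ is compact, lies in a closed interval $I$ of length $\rho_0$, and has $h:=\cont(E)>0$.

Cover $E$ by closed intervals $Q_i\subset I$ with $\sum|Q_i|^\theta<2h$. Since $h\le\sum\cont(E\cap Q_i)$, one of them satisfies $\cont(E\cap Q_i)>|Q_i|^\theta/2$. Put $\rho=|Q_i|$, and let $x$ be the point given by the proposition for $F=E\cap Q_i$. Choose $y\in E$ with $0<|y-x|<\rho^d$. First find the $u_j$ by taking $v=R_0+1$ and $X=\{y-x\}$. Then find the $t_i$ by taking $v=R_0+1+\varsigma\rho^{-d}(y-x)$ and $X=\{y-x,u_1,\dots,u_{m'}\}$. We obtain $\sum P(t_i)-\sum P(u_j)=y-x$, and all the points are distinct.
\end{proof}

\section{\bf Sets without patterns: Proof of Theorem \ref{lower}}\label{s:lower}

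Replacing $E$ by $cE$, where $c\ne0$, replaces $P(t)$ by $cP(t/c)$ in \eqref{avoid}. We may therefore assume that $P(t)=t^2+O(|t|^3)$ near $0$. We begin with the arithmetic ingredient, an adaptation of \cite[Section 3]{Poh26}.

\begin{lem}\label{arith}
Let $m\ge1$. For arbitrarily large integers $D$ there is $c_0\in(0,1)$ such that, for every real $N\ge1$, there are sets $A,B\subset[-1,1]$ with $\#A\simeq_D N$, $\#B\simeq_D N^{2-2/D}$, and the following properties.
\begin{itemize}
\item[(i)] The set $A$ is $c_0N^{-1}$-separated and the set $B$ is $c_0N^{-2}$-separated.
\item[(ii)] If $a_1,\dots,a_m\in A-A$ are not all zero and $b\in B-B$, then
\[
|a_1^2+\dots+a_m^2-b|\ge c_0N^{-2}.
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $\mathcal O\subset\R$ be the ring of integers of a totally real number field of degree $D$, for instance $\mathbb Q(\cos(2\pi/p))$ with $p=2D+1$ prime. For $\gamma\in\mathcal O$, let $\|\gamma\|$ be the largest absolute value of a conjugate of $\gamma$. The norm of a nonzero $\gamma$ is a nonzero integer, so
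\begin{equation}\label{e:norm}
|\gamma|\ge\|\gamma\|^{1-D}\qquad(\gamma\in\mathcal O\setminus\{0\}).
\end{equation}
Put $M=N^{1/D}$, $c_0=(4m+2)^{1-D}$, and
\[
A=\{\gamma/M:\gamma\in\mathcal O,\ \|\gamma\|\le M\},\qquad
B=\{\gamma/M^2:\gamma\in\mathcal O,\ \|\gamma\|\le M^2,\ \operatorname{Tr}\gamma=0\}.
\]
Under the Minkowski embedding, $\mathcal O$ is a lattice in $\R^D$ and its trace-zero elements form a sublattice of rank $D-1$. This gives the two cardinalities. Property (i) follows from \eqref{e:norm}.

In (ii), the number $\gamma=M^2(\sum a_i^2-b)$ belongs to $\mathcal O$ and satisfies $\|\gamma\|\le(4m+2)M^2$. Its trace is $\sum_i\operatorname{Tr}((Ma_i)^2)$, which is positive because all conjugates are real. Hence $\gamma\ne0$, and \eqref{e:norm} gives (ii).
\end{proof}

\subsection{The construction}
Fix $\epsilon\in(0,1/6)$ with $\beta:=2/3-4\epsilon>\alpha$. Congruences below are modulo $3$. Choose $D$ as in Lemma \ref{arith} and an integer $\ell\equiv2$, both so large that $\lambda=2^{1/\ell}$ satisfies
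\begin{equation}\label{e:lambda}
\lambda^2-1<\epsilon,\qquad\lambda^4/3+\lambda/D<1/3+\epsilon .
\end{equation}
Define scales $r_k=2^{-\lambda^k}$, so that $r_{k+1}=r_k^\lambda$ and $r_{k+\ell}=r_k^2$. For large $k\equiv0$, let $A_k,B_k$ be the sets of Lemma \ref{arith} with
\[
N=N_k=\frac{c_0}{4m}\cdot\frac{r_k}{r_{k+1}},
\]
and put
\[
S_k=r_kA_k+[0,r_{k+2}/4],\qquad S_{k+\ell}=r_{k+\ell}B_k+[0,r_{k+\ell+1}].
\]
This defines $S_j\subset[-r_j,2r_j]$ for all large $j\not\equiv1$. By Lemma \ref{arith}(i), the intervals that make up $S_j$ are disjoint. Since $N_k^2\simeq r_{k+\ell}/r_{k+\ell+1}$, we obtain
\begin{equation}\label{e:density}
\frac{|S_j|}{r_j}\simeq\frac{r_{j+2}}{r_{j+1}}\quad(j\equiv0),\qquad
\frac{|S_j|}{r_j}\simeq\Big(\frac{r_{j+1}}{r_j}\Big)^{1/D}\quad(j\equiv2).
\end{equation}

Let $L=2m+5$. Independently for each $j\not\equiv1$, take a Poisson process on $\R$ of intensity $1/r_j$, and delete every point that has another point of the process within distance $Lr_j$. Let $F_j$ be the union of the translates of $S_j$ by the remaining points. These translates are more than $2mr_j$ apart. Hence $F_j$ is closed, and
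\begin{equation}\label{e:local}
(F_j-F_j)\cap[-2mr_j,2mr_j]\subset S_j-S_j .
\end{equation}
Every real number belongs to $F_j$ with the same probability $p_j=e^{-2L}|S_j|/r_j$. For $j\equiv1$ put $F_j=\R$ and $p_j=1$. Finally, fix a large $j_0\equiv0$ and set
\[
I_0=[0,r_{j_0}],\qquad E=I_0\cap\bigcap_{j\ge j_0}F_j .
\]

\subsection{The set avoids the equation}
We show that \eqref{avoid} holds for every outcome of the construction. First we claim that, for $k\equiv0$ with $k\ge j_0$,
\begin{equation}\label{e:gap}
\text{no } u\in E-E\text{ satisfies } r_{k+2}/4<|u|<3mr_{k+1}.
\end{equation}
Indeed, by \eqref{e:local} such a $u$ would equal $r_ka+e$ with $a\in A_k-A_k$ and $|e|\le r_{k+2}/4$. The lower bound on $|u|$ excludes $a=0$. If $a\ne0$, then $r_k|a|\ge c_0r_k/N_k=4mr_{k+1}$, which contradicts the upper bound.

Suppose now that $t_1,\dots,t_m\in E-E$ are not all zero and that $u=\sum P(t_i)\in E-E$. Let $T=\max|t_i|$, and choose $j\ge j_0$ with $r_{j+1}<T\le r_j$. As $j_0$ is large, $T^2/2\le u\le2mT^2$, and so
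\begin{equation}\label{e:u}
r_{j+\ell+1}/2<u\le2mr_{j+\ell}.
\end{equation}
If $j\equiv1$, then $T$ violates \eqref{e:gap} with $k=j-1$. If $j\equiv2$, then $u$ violates \eqref{e:gap} with $k=j+\ell-1$.

It remains to treat $j\equiv0$. By \eqref{e:local} and \eqref{e:u}, there are $a_i\in A_j-A_j$ and $b\in B_j-B_j$ such that
\[
|t_i/r_j-a_i|\le r_{j+2}/r_j=r_j^{\lambda^2-1},\qquad
|u/r_j^2-b|\le(r_{j+1}/r_j)^2=r_j^{2\lambda-2}.
\]
The $a_i$ are not all zero, since $T>r_{j+1}$. From $u=\sum t_i^2+O(r_j^3)$ we get
\[
\Big|\sum_i a_i^2-b\Big|\le r_j^{2\lambda-2}+O\big(r_j^{\lambda^2-1}+r_j\big).
\]
Because $2\lambda-2<\lambda^2-1<1$, the right side is at most $2r_j^{2\lambda-2}$ when $j_0$ is large. But Lemma \ref{arith}(ii) bounds the left side from below by $c_0N_j^{-2}\ge16r_j^{2\lambda-2}$. This contradiction proves \eqref{avoid}.

\subsection{The Fourier dimension}
Let $\pi_k=\prod_{j_0\le j\le k}p_j^{-1}$. By \eqref{e:density},
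\[
\log_2\pi_k\le\sum_{j\le k,\ j\equiv0}\lambda^{j+1}(\lambda-1)+\frac{\lambda^{k+1}}D+O(k)
\le\frac{\lambda^{k+4}}3+\frac{\lambda^{k+1}}D+O(k).
\]
Together with \eqref{e:lambda} and \eqref{e:density}, this yields
\begin{equation}\label{e:pi}
\pi_k\lesssim r_k^{-1/3-\epsilon},\qquad p_k^{-1}\lesssim r_k^{-\epsilon}.
\end{equation}
Let $\mu_k$ be $\pi_k$ times the indicator function of $I_0\cap F_{j_0}\cap\dots\cap F_k$, with $\mu_{j_0-1}=\mathbf 1_{I_0}$, and let $Z_k=\int\mu_k$. For each $x$, the sequence $\mu_k(x)$ is a martingale.

Fix $\xi$ and $k\not\equiv1$, and condition on the sets $F_j$ with $j<k$. Partition $\R$ into consecutive intervals $I$ of length $3Lr_k$, and write
\[
\widehat{\mu_k}(\xi)-\widehat{\mu_{k-1}}(\xi)=\sum_IY_I,\qquad
Y_I=\int_Ie^{-ix\xi}\big(\mu_k(x)-\mu_{k-1}(x)\big)\,dx .
\]
Each $Y_I$ has mean zero and depends only on the Poisson points within distance $(L+2)r_k$ of $I$. So the $Y_I$ with even index are independent, as are those with odd index.

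We have $|\mu_k-\mu_{k-1}|\le p_k^{-1}\mu_{k-1}\le\pi_k$. Each $F_j$ with $j\le k$ is a union of disjoint intervals of length at least $r_{k+2}/4$. Hence the step function $\mu_k-\mu_{k-1}$ has $O(kr_k/r_{k+2})=O(r_k^{-\epsilon})$ jumps on $I$. It follows that
\[
|Y_I|\le c_I:=\min\Big\{p_k^{-1}\int_I\mu_{k-1},\ \ C\pi_kr_k^{-\epsilon}\min(r_k,|\xi|^{-1})\Big\}.
\]
Using $\sum c_I^2\le(\max c_I)\sum c_I$ and \eqref{e:pi}, we find
\[
\sum_Ic_I^2\lesssim Z_{k-1}\,r_k^{-1/3-3\epsilon}\min(r_k,|\xi|^{-1})\lesssim Z_{k-1}\,r_k^{\epsilon}(1+|\xi|)^{-\beta}.
\]
By Hoeffding's inequality, the conditional moment of order $2q$ of $\sum Y_I$ is at most $C_q(\sum c_I^2)^q$. Removing the conditioning gives, for every $q\ge1$,
\begin{equation}\label{e:moment}
\big\|\widehat{\mu_k}(\xi)-\widehat{\mu_{k-1}}(\xi)\big\|_{L^{2q}}\lesssim_q r_k^{\epsilon/2}(1+|\xi|)^{-\beta/2}\|Z_{k-1}\|_{L^q}^{1/2},
\end{equation}
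where the norms are taken on the probability space. For $k\equiv1$ the left side is zero.

At $\xi=0$, \eqref{e:moment} shows that $1+\|Z_k\|_{L^{2q}}\le(1+C_qr_k^{\epsilon/2})(1+\|Z_{k-1}\|_{L^{2q}})$. So $Z_k$ is bounded in $L^{2q}$, and \eqref{e:moment} is summable in $k$. Almost surely, $\widehat{\mu_k}(n)$ therefore converges for every $n\in\Z$, and $\mu_k$ converges weakly to a measure $\mu$ supported on $E$. We have $\mathbb E\,\mu(\R)=|I_0|>0$ and
\[
\|\widehat\mu(n)\|_{L^{2q}}\lesssim_q(1+|n|)^{-\beta/2}.
\]
Take $q$ with $q(\beta-\alpha)>1$. Then $\sum_n(1+|n|)^{q\alpha}|\widehat\mu(n)|^{2q}$ has finite expectation. Thus, for some outcome, $\mu\ne0$ and $|\widehat\mu(n)|\lesssim(1+|n|)^{-\alpha/2}$ for all $n\in\Z$.

To pass to real frequencies, let $\chi$ be smooth, equal to $1$ on $I_0$ and supported in $(-\pi,\pi)$. Expanding $\chi(x)e^{-ix\xi}$ in a Fourier series gives $|\widehat\mu(\xi)|\lesssim\sum_n|\widehat\chi(\xi-n)||\widehat\mu(n)|\lesssim(1+|\xi|)^{-\alpha/2}$. Hence $\dF E\ge\alpha$, and Theorem \ref{lower} is proved.

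\section{\bf Positivity on the paraboloid: Proof of Theorem \ref{four}}\label{s:four}

The sharpness statement is Theorem \ref{lower} with $P(t)=t^2$ and $m=4$. For the existence statement we work with the paraboloid $\Gamma=\{(t,|t|^2):t\in\R^4\}$. Frequencies are written $\zeta=(\xi,\eta)\in\R^4\times\R$, and $\|\zeta\|=|\xi|+|\eta|^{1/2}$. For $0<a<1$, let $\nu$ be the image of the measure $|t|^{2a-4}dt$ under $t\mapsto(t,|t|^2)$.

\begin{lem}\label{positive}
The Fourier transform of $\nu$ is a locally integrable function, and $\operatorname{Re}\widehat\nu>0$ almost everywhere.
\end{lem}

\begin{proof}
We use $|t|^{2a-4}=C\int_0^\infty s^{1-a}e^{-s|t|^2}ds$, with $C>0$. For real $z>0$, a Gaussian integral and the substitution $u=z/(s+z)$ give
\begin{align*}
\int_{\R^4}|t|^{2a-4}e^{-z|t|^2-i\xi\cdot t}\,dt
&=C\pi^2\int_0^\infty s^{1-a}(s+z)^{-2}e^{-|\xi|^2/(4(s+z))}\,ds\\
&=C\pi^2z^{-a}\int_0^1u^{a-1}(1-u)^{1-a}e^{-u|\xi|^2/(4z)}\,du .
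\end{align*}
By analytic continuation, the first and last expressions agree for $\operatorname{Re}z>0$. Put $z=\epsilon+i\eta$ and let $\epsilon\to0$. The last expression is $O(|\eta|^{-a})$ uniformly in $\epsilon$, so it converges as a tempered distribution, and its pointwise limit is $\widehat\nu$. With $\lambda=|\xi|^2/(4|\eta|)$ we obtain
\[
\operatorname{Re}\widehat\nu(\xi,\eta)=C\pi^2|\eta|^{-a}\int_0^1\cos\Big(\lambda u-\frac{\pi a}2\Big)u^{a-1}(1-u)^{1-a}\,du .
\]
For $\lambda>0$, an integration by parts shows that this integral equals
\[
(1-a)\lambda^{-a}\int_0^1H(\lambda u)(1-u)^{-a}\,du,\qquad\text{where }
H(T)=\int_0^T\cos\Big(v-\frac{\pi a}2\Big)v^{a-1}\,dv .
\]
It remains to check that $H(T)>0$ for $T>0$. Let $\gamma_a=\int_0^\infty e^{-w}w^{a-1}dw$. Rotating the contour gives $\int_0^\infty e^{iv}v^{a-1}dv=e^{i\pi a/2}\gamma_a$, so $H(\infty)=\gamma_a$. The same rotation gives
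\[
|H(\infty)-H(T)|\le\Big|\int_T^\infty e^{iv}v^{a-1}\,dv\Big|
=\Big|\int_0^\infty e^{-w}(T+iw)^{a-1}\,dw\Big|<\gamma_a . \qedhere
\]
\end{proof}

Now let $\dH E>2/3$. Choose $\alpha\in(2/3,1)$ and a probability measure $\mu$, supported on a compact subset of $E$, with $I_\alpha(\mu)<\infty$. Then $\int_{-R}^R|\widehat\mu|^2\lesssim R^{1-\alpha}$. Let $\omega$ be the image of $\mu\times\mu$ under $(x,y)\mapsto x-y$, and let $\Omega=\omega^{\otimes5}$. This measure is supported in $(E-E)^5$, and
\[
\widehat\Omega(\xi,\eta)=|\widehat\mu(\eta)|^2\prod_{i=1}^4|\widehat\mu(\xi_i)|^2\ge0,\qquad
\int_{\|\zeta\|\le R}\widehat\Omega\lesssim R^{4(1-\alpha)}R^{2(1-\alpha)}=R^{6(1-\alpha)}.
\]
Since $\alpha>2/3$, we can choose $a$ with $3(1-\alpha)<a<1$. A dyadic decomposition then shows that
\begin{equation}\label{e:energy}
\int\widehat\Omega(\zeta)\,\|\zeta\|^{-2a}\,d\zeta<\infty .
\end{equation}

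Use a smooth dyadic partition of unity in $t$ to write $\nu=\sum_{j\in\Z}\nu_j$, where $\nu_j$ corresponds to $|t|\simeq2^j$ and $\widehat{\nu_j}(\xi,\eta)=2^{2aj}\widehat{\nu_0}(2^j\xi,4^j\eta)$. The hypersurface $\Gamma\subset\R^5$ has nonvanishing Gaussian curvature, so $|\widehat{\nu_0}(\zeta)|\lesssim(1+|\zeta|)^{-2}$ by \cite[Chapter VIII, \S3]{Ste93}. As $0<a<1$,
\begin{equation}\label{e:sum}
\sum_j|\widehat{\nu_j}(\zeta)|\lesssim\sum_j2^{2aj}(1+2^j\|\zeta\|)^{-2}\lesssim\|\zeta\|^{-2a}.
\end{equation}
In particular, $\sum_j\widehat{\nu_j}=\widehat\nu$ almost everywhere.

Suppose that the conclusion of the theorem fails. Then $\supp\Omega$ meets $\Gamma$ only at the origin, so $\Omega$ and $\nu_j$ have disjoint compact supports. If $\varphi_\epsilon$ is a smooth, compactly supported approximate identity, then $\int(\Omega*\varphi_\epsilon)\,d\nu_j=0$ for small $\epsilon$. We apply Parseval's identity, let $\epsilon\to0$ and sum over $j$. Both limits are justified by \eqref{e:energy}, \eqref{e:sum} and dominated convergence. The result is
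\[
\int\widehat\Omega\,\operatorname{Re}\widehat\nu=0 .
\]
This contradicts Lemma \ref{positive}, because $\widehat\Omega$ is nonnegative and is positive near the origin. Theorem \ref{four} follows.

\end{document}
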